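\documentclass[review]{elsarticle}

\usepackage{amsthm, amssymb, amsmath}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{frontmatter}

\title{Bendlets Revisited:\\[5pt]
\large{A Short Proof of the Curvature Classification Theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lessig, Petersen and Sch\"afer that the
decay of the bendlet transform determines position, normal direction and
curvature of an edge. Integrating one factor of the generator exactly turns each
coefficient into a single one-dimensional integral. One use of Taylor's formula
and one of dominated convergence then give the decay rates, with no splitting of
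the domain of integration. The argument needs less regularity than the original
one and also yields the leading constants. Read literally, the original statement
fails in two borderline cases and depends on how vanishing moments are counted.
We give counterexamples and prove the correct assertion in each instance.
\end{abstract}

\end{frontmatter}

\section{Introduction}

An edge in an image is described, to second order, by its position, its normal
and its curvature. Shearlets detect the first two through the rate at which their
coefficients decay at fine scales. To detect the third in the same way, Lessig,
Petersen and Sch\"afer~\cite{LPS} introduced bendlets, whose supports are thin
neighborhoods of parabolic arcs. Their main result~\cite[Thm.~3.1]{LPS} gives the
decay of the coefficients of a characteristic function in four situations: the
bendlet misses the edge, crosses it, is tangent to it, or osculates it.

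The proof in~\cite{LPS} works with integrals over planar regions. In each of the
last two situations it replaces the edge by a model curve, splits the coefficient
into a main term and two error terms, and estimates these separately. The sign of
the curvature mismatch leads to a further distinction of cases.

None of this is needed. The generator is a product $\psi^1\otimes\phi^1$ and the
edge is locally a graph, so one of the two integrations can be carried out
exactly. What remains contains an antiderivative of $\psi^1$ or of $\phi^1$,
evaluated along the true edge. Since $\psi^1$ has mean zero, \emph{its
antiderivative is continuous and compactly supported}. Continuity lets us pass to
the limit without first approximating the edge. Compact support confines the
integral to the correct scale, whichever way the edge bends.

\subsection{Related Work}

Edge classification by the continuous shearlet transform was developed for
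band-limited generators by Guo, Labate and Lim~\cite{GLL,GL09}. Guo and
Labate~\cite{GL17} used non-parabolic scaling to measure the flatness of an edge.
Compactly supported generators were treated by Kutyniok and Petersen~\cite{KP},
who showed that under parabolic scaling the curvature governs the limit of the
normalized coefficient. Our limit for $\alpha=1/2$ is the bendlet counterpart of
that result.

Reducing a coefficient to a one-dimensional integral is not a new idea.
In~\cite[Sec.~2.2]{KP} a separable generator is integrated over a parabolic
region one variable at a time. Fink's analysis of the Taylorlet
transform~\cite{Fink}, see also~\cite{FinkThesis,FK}, uses iterated
antiderivatives and integrals along the singularity curve. It concerns Schwartz
generators with additional nonlinear moment conditions, and it proceeds by
truncation, Taylor expansion of the generator and a Fourier estimate. It does not
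cover the generators considered here, and we know of no proof of the bendlet
theorem other than the one in~\cite{LPS}.

From~\cite{LPS} itself we keep three ideas: undoing the bending by a change of
variables, cancelling a Taylor polynomial against vanishing moments, and
rescaling by $a^{1/2}$ at a tangency. Our contribution is to apply the last two
after the exact integration, which removes the decompositions, their error terms
and the sign distinction.

\subsection{Outline and Contribution}

Section~\ref{sec:construction} recalls the transform.
Section~\ref{sec:class} states and proves the classification,
Theorem~\ref{thm:main}. The proof uses no result from the literature. The theorem
contains every assertion of~\cite[Thm.~3.1]{LPS}, except in three respects in
which the printed statement has to be amended. The examples in
Section~\ref{sec:examples} show that each amendment is unavoidable.

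\section{Construction}\label{sec:construction}

We use the objects of~\cite[Sec.~2]{LPS}, written out in coordinates.

\subsection{The cone-adapted transform}

Fix $0<\alpha\le 1/2$ and a generator $\psi$. For a shear $s\in[-1,1]$, a bending
$b\in\R$ and a position $p\in\R^2$, put
\[
T(x):=\big(x_1-p_1-s(x_2-p_2)-b(x_2-p_2)^2,\; x_2-p_2\big).
\]
This is a diffeomorphism of $\R^2$ with Jacobian determinant $1$ and $T(p)=0$.

\begin{definition}
For $a\in(0,1)$ and $A_{a,\alpha}:=\operatorname{diag}(a,a^\alpha)$, the
\emph{bendlets} of the two cones $\iota=\pm1$ are
\begin{align*}
\psi_{a,s,b,p,1}(x)&:=a^{-\frac{1+\alpha}{2}}\,\psi\big(A_{a,\alpha}^{-1}T(x)\big),\\
\psi_{a,s,b,p,-1}(x_1,x_2)&:=\psi_{a,s,b,(p_2,p_1),1}(x_2,x_1).
\end{align*}
The \emph{bendlet transform} of $f$ is
$\mathcal{BS}^{(\alpha)}_\psi(f)(a,s,b,p,\iota):=\langle f,\psi_{a,s,b,p,\iota}\rangle$.
\end{definition}

\subsection{Types of boundary points}

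Throughout, $D\subset\R^2$ has $C^\infty$ boundary in the usual sense: near each
boundary point, $\partial D$ is a smooth curve and $D$ is the region on one side
of it.

\begin{definition}
Let $s'\in[-1,1]$ and $b'\in\R$. A point $p\in\partial D$ has \emph{type}
$(s',b',1)$ if $\partial D$ is parametrized near $p$ by $t\mapsto p+(q(t),t)$,
with $q$ smooth and
\[
q(t)=s't+b't^2+O(|t|^3).
\]
It has \emph{type} $(s',b',-1)$ if the same holds with $t\mapsto p+(t,q(t))$.
\end{definition}

A type determines the normal and the curvature $2|b'|(1+s'^2)^{-3/2}$ at $p$. It
is unique unless $s'=\pm1$. In that case $q^{-1}(t)=s't-s'b't^2+O(|t|^3)$, so that
$p$ has the two types
\begin{equation}\label{eq:twotypes}
(s',b',\iota')\quad\text{and}\quad(s',-s'b',-\iota').
\end{equation}

\section{The Classification Result}\label{sec:class}

Let $M\ge0$ be an integer and $\psi=\psi^1\otimes\phi^1$, where
$\psi^1\in L^1(\R)$ and $\phi^1\in C^M(\R)$ are supported in $[-c,c]$ and
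\begin{equation}\label{eq:moments}
\int_\R u^k\psi^1(u)\,du=0\qquad\text{for }k=0,\dots,M.
\end{equation}
In~\cite{LPS} it is assumed in addition that $\psi^1$ is bounded and that
$\phi^1\in C^{M+1}$. We write
\[
\Psi(u):=\int_{-\infty}^u\psi^1,\qquad \Phi(v):=\int_{-\infty}^v\phi^1,
\]
and
\[
J_-:=\int_{x_1\le-x_2^2}\psi^1(x_1)\,dx,\qquad
J_+:=\int_{x_1\ge x_2^2}\psi^1(x_1)\,dx.
\]
The function $\Psi$ is continuous. As $\int\psi^1=0$, it vanishes outside
$[-c,c]$ and equals $-\int_u^\infty\psi^1$. Hence
$\int_\R\Psi(\pm w^2)\,dw=\mp J_\pm$.

Upper bounds below hold for all $a\in(0,1)$, with constants that may depend on
everything except $a$. The lower bound is meant for $a\to0$, as in the proof
in~\cite{LPS}.

\begin{theorem}\label{thm:main}
Let $0<\alpha\le1/2$, let $D$ and $\psi$ be as above, fix $s,b,p,\iota$, and set
$B(a):=|\mathcal{BS}^{(\alpha)}_\psi(\chi_D)(a,s,b,p,\iota)|$.
\begin{enumerate}
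\item If $p\notin\partial D$, then $B(a)=0$ for small $a$, and $B(a)\lesssim a^N$
for every $N\in\N$.
\item Suppose that $p\in\partial D$ has type $(s',b',\iota')$.
\begin{enumerate}
\item If $(s,\iota)\ne(s',\iota')$, and we are not in the case $s=s'=\pm1$, then
\[
B(a)\lesssim a^{(1-\alpha)(M+1)+\frac{1+\alpha}{2}}.
\]
\item If $(s,\iota)=(s',\iota')$ and $\beta:=b'-b\ne0$, then
$B(a)\lesssim a^{\frac{2-\alpha}{2}}$ and
\[
\lim_{a\to0}a^{\frac{\alpha-2}{2}}B(a)=
\begin{cases}
|\beta|^{-1/2}\,\big|\phi^1(0)\,J_{\operatorname{sgn}\beta}\big|, & \alpha<1/2,\\[3pt]
\big|\int_\R\Psi(\beta w^2)\,\phi^1(w)\,dw\big|, & \alpha=1/2.
\end{cases}
\]
In particular, for $\alpha<1/2$ the limit is positive whenever $\phi^1(0)$, $J_-$
and $J_+$ are non-zero.
\item If $(s,b,\iota)=(s',b',\iota')$, then $B(a)\lesssim a^{\frac{1+\alpha}{2}}$.
For $\alpha>1/3$,
\[
\lim_{a\to0}a^{-\frac{1+\alpha}{2}}B(a)=\Big|\int_{x_1\ge0}\psi(x)\,dx\Big|,
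\]
and therefore
$B(a)\gtrsim a^{\frac{1+\alpha}{2}}\big|\int_{x_1\ge0}\psi(x)\,dx\big|$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\noindent
The case left out of 2.(a) falls under 2.(b) or 2.(c), applied to the second type
in~\eqref{eq:twotypes}, so all parameters are covered. To illustrate, $\alpha=2/5$
and $M=4$ give the following rates.
\begin{center}
\begin{tabular}{l|l|c}
1. & the bendlet misses the edge & $a^N$\\ \hline
2.(a) & it crosses the edge & $a^{37/10}$\\ \hline
2.(b) & it is tangent to the edge & $a^{8/10}$\\ \hline
2.(c) & it osculates the edge & $a^{7/10}$
\end{tabular}
\end{center}

\begin{proof}
Exchanging the coordinates reverses both $\iota$ and $\iota'$, so we may take
$\iota=1$. With $E:=T(D)$, the substitution $T(x)=(au,a^\alpha v)$ gives
\[
B(a)=a^{\frac{1+\alpha}{2}}|I(a)|,\qquad
I(a):=\iint_{[-c,c]^2}\chi_E(au,a^\alpha v)\,\psi^1(u)\,\phi^1(v)\,du\,dv .
\]
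Since $|I(a)|\le\|\psi\|_1$, it suffices to consider small $a$. Then $I(a)$
depends only on $E$ near the origin. Moreover, passing to the complement of $E$
only changes the sign of $I(a)$, because $\int\psi^1=0$.

\medskip\noindent\textbf{Part 1.}
Here $\chi_E$ is constant near the origin, so $I(a)=0$.

\medskip\noindent\textbf{Part 2. (a)}
The curve $\partial E=T(\partial D)$ has at the origin the tangent vector
$(s'-s,1)$ if $\iota'=1$, and $(1-ss',s')$ if $\iota'=-1$. By hypothesis its first
entry is non-zero. Thus $\partial E$ is locally a smooth graph $x_2=h(x_1)$, and
integration in $v$ yields
\begin{equation}\label{eq:cross}
I(a)=\pm\int_{-c}^c\psi^1(u)\,F_a(a^{1-\alpha}u)\,du,\qquad
F_a(z):=\Phi\big(a^{-\alpha}h(a^\alpha z)\big).
\end{equation}
For $1\le k\le M+1$, the $k$-th derivative of the inner function is
$a^{(k-1)\alpha}h^{(k)}(a^\alpha z)$, which is bounded on $[-c,c]$ uniformly in
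$a$, and $\Phi^{(k)}=(\phi^1)^{(k-1)}$ is bounded. By the chain rule,
$F_a^{(M+1)}$ is uniformly bounded on $[-c,c]$. So by Taylor's formula,
$F_a(a^{1-\alpha}u)$ differs from a polynomial in $u$ of degree at most $M$ by
$O(a^{(1-\alpha)(M+1)})$ for $|u|\le c$. The polynomial is annihilated
by~\eqref{eq:moments}, and $|I(a)|\lesssim a^{(1-\alpha)(M+1)}$ follows.

\medskip\noindent\textbf{Part 2. (b)}
Whenever $(s,\iota)=(s',\iota')$, the curve $\partial E$ is locally the graph
$x_1=g(x_2)$ of
\[
g(t):=q(t)-st-bt^2=(b'-b)t^2+O(|t|^3),
\]
and integration in $u$ yields
\begin{equation}\label{eq:tangent}
I(a)=\pm\int_{-c}^c\Psi\big(a^{-1}g(a^\alpha v)\big)\,\phi^1(v)\,dv .
\end{equation}
Let $\beta=b'-b\neq0$ and substitute $v=a^{1/2-\alpha}w$:
\[
a^{\alpha-\frac12}I(a)=\pm\int_{|w|\le ca^{\alpha-1/2}}
\Psi\big(a^{-1}g(a^{1/2}w)\big)\,\phi^1(a^{1/2-\alpha}w)\,dw .
\]
The argument of $\Psi$ tends to $\beta w^2$. For small $a$ its modulus is at least
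$|\beta|w^2/2$ on the whole range of integration, since there
$|a^{1/2}w|\le ca^\alpha$. The integrand is therefore uniformly bounded and
vanishes for $w^2>2c/|\beta|$. By dominated convergence, the integral tends to
\[
\phi^1(0)\int_\R\Psi(\beta w^2)\,dw\quad(\alpha<1/2),\qquad
\int_\R\Psi(\beta w^2)\,\phi^1(w)\,dw\quad(\alpha=1/2).
\]
As $a^{\frac{\alpha-2}{2}}B(a)=a^{\alpha-\frac12}|I(a)|$, this proves the limit
and with it the upper bound.

\medskip\noindent\textbf{Part 2. (c)}
The upper bound is $|I(a)|\le\|\psi\|_1$. For $b=b'$ the argument of $\Psi$
in~\eqref{eq:tangent} is $O(a^{3\alpha-1})$, uniformly in $v$. If $\alpha>1/3$,
then $|I(a)|$ consequently tends to
$|\Psi(0)\int\phi^1|=|\int_{x_1\ge0}\psi(x)\,dx|$.
\end{proof}

\section{Examples}\label{sec:examples}

This section is not needed for the proof. It justifies the three amendments
to~\cite[Thm.~3.1]{LPS}: the way moments are counted in~\eqref{eq:moments}, the
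exception in 2.(a), and the condition $\alpha<1/2$ for positivity in 2.(b).

All three examples use $p=0$, small $a$ and the same $\psi^1$. The functions
\[
1,\ u,\ \dots,\ u^{M+1},\quad \chi_{\{u>0\}},\quad
|u|^{1/2}\chi_{\{u>0\}},\quad |u|^{1/2}\chi_{\{u<0\}}
\]
are linearly independent in $L^2(-1,1)$, so some linear combination of them has
any prescribed inner products with them. Extend it by zero. Since
$J_\pm=2\int_{\pm u>0}|u|^{1/2}\psi^1(u)\,du$, we obtain in this way a real,
bounded, compactly supported $\psi^1$ that satisfies~\eqref{eq:moments} and
\[
\int_\R u^{M+1}\psi^1(u)\,du=\int_0^\infty\psi^1(u)\,du=J_+=J_-=1 .
\]

\begin{example}[Counting moments]\label{ex:moments}
Let $D$ agree with $\{x_2<x_1\}$ near the origin. Choose
$\phi^1\in C_c^\infty(\R)$ with $\int\phi^1=1$ and $\phi^1(v)=v^M$ near $0$, and
take $(s,b,\iota)=(0,0,1)$. In~\eqref{eq:cross} we have
$F_a(z)=\Phi(0)+z^{M+1}/(M+1)$ near $0$, so
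\[
B(a)=\tfrac{1}{M+1}\,a^{(1-\alpha)(M+1)+\frac{1+\alpha}{2}} .
\]
The exponent in 2.(a) is thus sharp. Consequently, the phrase ``$M$ vanishing
moments'' in~\cite[Thm.~3.1]{LPS} must mean~\eqref{eq:moments}, which is what the
proof there uses. If it means that the moments of order $0,\dots,M-1$ vanish, then
the printed exponent is too large by $1-\alpha$. Theorem~\ref{thm:main} with $M-1$
in place of $M$ then gives the sharp exponent, and the other parts are unaffected.
\end{example}

\begin{example}[Diagonal edges]
Keep $D$ and $\phi^1$ from Example~\ref{ex:moments}. The origin has type
$(s',b',\iota')=(1,0,-1)$. For $(s,b,\iota)=(1,0,1)$ we have
$(s,\iota)\ne(s',\iota')$, so~\cite[Thm.~3.1]{LPS} as printed asserts the fast
decay of 2.(a). But the origin also has type $(1,0,1)$, and~\eqref{eq:tangent}
with $g=0$ gives $B(a)=a^{\frac{1+\alpha}{2}}$.
\end{example}

\begin{example}[Parabolic scaling]
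The positivity in 2.(b) is stated in~\cite{LPS} for $\alpha\le1/2$, while its
proof assumes $\alpha<1/2$. It can fail at $\alpha=1/2$. Let $D$ agree with
$\{x_1<x_2^2\}$ near the origin and take $(s,b,\iota)=(0,0,1)$. The continuous
function $G(v):=\Psi(v^2)$ has $G(0)=-1$, so there is $\eta\in C_c^\infty(\R)$
with $\eta(0)=0$ and $\int G\eta=1$. Choose $\phi_0\in C_c^\infty(\R)$ with
$\phi_0(0)=1$ and put
\[
\phi^1:=\phi_0-\Big(\int G\phi_0\Big)\eta .
\]
Then $\phi^1(0)=J_+=J_-=1$. However, \eqref{eq:tangent} gives
$I(a)=\pm\int G\phi^1=0$, so $B(a)=0$ for all small $a$.
\end{example}

\section{Conclusion and Future Work}

The bendlet classification rests on the two identities~\eqref{eq:cross}
and~\eqref{eq:tangent}. The first is estimated by Taylor's formula, and the
second is evaluated by passing to the limit under the integral sign.

The second identity does not depend on the bending being quadratic. If a
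higher-order shearlet leaves a residual $g(t)=\beta t^k+O(|t|^{k+1})$ with
$\beta\ne0$ and $2\le k\le1/\alpha$, then Part 2.(b) applies with the substitution
$v=a^{1/k-\alpha}w$ and bounds the coefficient by a constant times
$a^{\frac{1-\alpha}{2}+\frac1k}$.

We have not tracked how the constants depend on the parameters. Estimates that are
uniform as $(s,b)$ approaches $(s',b')$ would be relevant to the approximation
questions raised in~\cite{LPS}, and~\eqref{eq:tangent} is a natural starting point
for them.

\end{document}
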